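\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pfaff}{pfaff}
\DeclareMathOperator{\Spin}{Spin}

\title{The Pfister number of $16$-dimensional quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a $16$-dimensional quadratic form in $I^3$ that is Witt equivalent to a sum of five, but not of four, forms similar to $3$-fold Pfister forms, so that Karpenko's lower bound of four is not sharp. We show that its Arason invariant has symbol length five over every odd degree extension, and obtain a torsor of type $E_8$ whose Rost invariant has the same property.
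\end{abstract}

\maketitle

\section{Introduction}

Albrecht Pfister in \cite{pfister} described the quadratic forms of dimension at most $12$ in $I^3$, the cube of the fundamental ideal of the Witt ring. Every form in $I^3$ is Witt equivalent to a sum of forms similar to $3$-fold Pfister forms. The least number of summands is called its \emph{$3$-Pfister number}, and $\Pf_3(n)$ denotes the supremum of these numbers over all $n$-dimensional forms in $I^3$ over extensions of a given field. Pfister's results give $\Pf_3(8)=\Pf_3(10)=1$ and $\Pf_3(12)=2$. Using Markus Rost's description of $14$-dimensional forms \cite{rost}, Detlev Hoffmann and Jean-Pierre Tignol \cite{ht} and, independently, Oleg Izhboldin and Nikita Karpenko \cite{ik} showed that $\Pf_3(14)=3$.

The first open case is dimension $16$. Patrick Brosnan, Zinovy Reichstein and Angelo Vistoli \cite{brv} proved that $\Pf_3(n)$ grows at least exponentially, but their estimate only gives $2$ for $n=16$. Karpenko \cite{karpenko} proved that $\Pf_3(16)\ge 4$ by computing the indexes of the orthogonal Grassmannians of a generic form. This is the best lower bound known to us, and it leaves open whether the sequence $1,2,3$ continues with $4$. We show that it does not: in every characteristic other than $2$, one has
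\[
\Pf_3(16)\ge 5.
\]
More precisely, we write down a $16$-dimensional form with $3$-Pfister number exactly $5$. The obstruction is already visible in Galois cohomology, because the Arason invariant of this form is not a sum of four symbols, even after an extension of odd degree (Theorem~\ref{thm:main}). It follows that the Rost invariant of an $E_8$-torsor can have symbol length $5$. We do not determine the exact value of $\Pf_3(16)$, and we prove no upper bound for it.

Our form is diagonal in four variables $t_1,\dots,t_4$, with coefficients built from six elements $c_{ij}$ that satisfy one Pfaffian relation and are otherwise generic. Comparing residues in the $t_i$ shows that a decomposition into four symbols must have one of two shapes. We exclude each shape by its own specialisation of the $c_{ij}$. Residues over iterated Laurent series fields were used for Pfister numbers in \cite{ht,pst,lorenz}, and the idea of specialising one generic object in several incompatible ways goes back to Shimshon Amitsur's construction of noncrossed products \cite{amitsur}.

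\section{Preliminaries}

Let $k_0$ be an algebraically closed field of characteristic not $2$. All fields are extensions of $k_0$. In particular $-1$ is a square, so $2=0$ in the Witt ring $W(F)$. We write $\llangle a_1,\dots,a_n\rrangle=\langle 1,a_1\rangle\otimes\dots\otimes\langle 1,a_n\rangle$, and call a scalar multiple of such a form a \emph{general $n$-fold Pfister form}.

\subsection{Symbols}\label{sec:symbols}
Put $H^n(F)=H^n(F,\ZZ/2\ZZ)$. The ring $H^*(F)$ is a commutative $\FF_2$-algebra in which $u^2=0$ for all $u\in H^1(F)$. We use the same letter for an element of $F^\times$ and for its class in $H^1(F)=F^\times/F^{\times2}$. Unless stated otherwise, products inside angle brackets are taken in $F^\times$, while sums and products of classes elsewhere are taken in $H^*(F)$.

A \emph{symbol} in $H^n(F)$ is a product $u_1\cdots u_n$ of elements of $H^1(F)$. It is zero if the $u_i$ are linearly dependent, and otherwise it depends only on the subspace that they span. The \emph{symbol length} of a class is the least number of symbols with that sum.

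The Arason invariant $e_3\colon I^3(F)\to H^3(F)$ is a homomorphism that vanishes on $I^4(F)$ and sends every scalar multiple of $\llangle a,b,c\rrangle$ to the symbol $abc$ \cite{arason}. Hence the symbol length of $e_3(q)$ is at most the $3$-Pfister number of $q$. We also use two classical theorems. By Merkurjev's theorem \cite{merkurjev}, a sum $\sum\llangle a_i,b_i\rrangle$ lies in $I^3(F)$ if and only if $\sum a_ib_i=0$ in $H^2(F)$. By Pfister's theorem \cite{pfister}, a form in $I^3(F)$ of dimension at most $10$ is Witt equivalent to a general $3$-fold Pfister form, possibly a hyperbolic one.

\subsection{Laurent series}\label{sec:laurent}
Let $\Omega'$ be an odd degree extension of $F((y_1))\cdots((y_n))$. It is henselian for the valuation of rank $n$, its residue field $F'$ has odd degree over $F$, and its value group contains $\ZZ^n$ with odd index. By the computation of the cohomology of henselian fields \cite{wadsworth},
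\begin{equation}\label{eq:laurent}
H^*(\Omega')=H^*(F')\otimes_{\FF_2}\Lambda(y_1,\dots,y_n),
\end{equation}
where $\Lambda$ denotes the exterior algebra over $\FF_2$. The map $H^*(F)\to H^*(F')$ is injective because the degree is odd. Note also that if $L/E$ has odd degree and $\Omega/E$ is any field extension, then some residue field of $L\otimes_E\Omega$ has odd degree over $\Omega$.

\subsection{The generic Pfaffian relation}\label{sec:generic}
Let $V=\FF_2^4$ and let $\omega\colon V\times V\to H^1(F)$ be an alternating bilinear map. Given a basis $v_1,\dots,v_4$ of $V$, put $c_{ij}=c_{ji}=\omega(v_i,v_j)$ and
\[
\pfaff(\omega)=c_{12}c_{34}+c_{13}c_{24}+c_{14}c_{23}\in H^2(F).
\]
This is the Pfaffian of an alternating matrix over a commutative ring. A change of basis of $V$ has determinant $1$, so $\pfaff(\omega)$ does not depend on the basis.

Let $T=\mathbb{G}_m^6$ be the torus over $k_0$ with coordinates $c_{ij}$, $1\le i<j\le4$. Let $X\to T$ be the Severi--Brauer scheme of the tensor product of quaternion algebras
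\[
(c_{12},c_{34})\otimes(c_{13},c_{24})\otimes(c_{14},c_{23}).
\]
Then $X$ is a smooth irreducible variety. From now on $k=k_0(X)$, and $\omega\colon V\times V\to H^1(k)$ is the alternating map whose values on the standard basis are the coordinates of $T$. By construction $\pfaff(\omega)=0$.

\begin{lemma}\label{lem:special}
Let $k'/k$ be an extension of odd degree, let $v_1,\dots,v_4$ be any basis of $V$, and put $c_{ij}=\omega(v_i,v_j)$.
\begin{enumerate}[\rm (i)]
\item The six classes $c_{ij}$ are linearly independent in $H^1(k')$.
\item Let $F$ be a field, and let $\bar c_{ij}\in H^1(F((x)))$ satisfy $\bar c_{12}\bar c_{34}+\bar c_{13}\bar c_{24}+\bar c_{14}\bar c_{23}=0$. Then there are an odd degree extension $F'/F$ and a homomorphism of graded rings
\[
H^*(k')\to H^*(F')\otimes\Lambda(x)
\]
that sends $c_{ij}$ to $\bar c_{ij}$ for all $i<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
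(i) The assertion is that $\omega\colon\Lambda^2V\to H^1(k')$ is injective, so we may take the standard basis. The coordinates of $T$ are independent in $H^1(k_0(T))$. They remain so over $k$, in which $k_0(T)$ is algebraically closed, and hence over $k'$.

(ii) Put $E=F((x))$ and define an alternating map $\bar\omega\colon V\times V\to H^1(E)$ by $\bar\omega(v_i,v_j)=\bar c_{ij}$. Representatives in $E^\times$ of its values on the standard basis give a point of $T(E)$. Since $\pfaff(\bar\omega)=0$, this point lifts to a point of $X(E)$. The completed local ring of $X_E$ there has the form $E[[y_1,\dots,y_N]]$, so we get an embedding
\[
k\hookrightarrow\Omega=E((y_1))\cdots((y_N)).
\]
Each coordinate of $T$ becomes a unit of $E[[y_1,\dots,y_N]]$, and such a unit has the same square class as its constant term. Thus $\omega$ is sent to $\bar\omega$. By \ref{sec:laurent}, the embedding extends to $k'\hookrightarrow\Omega'$ with $\Omega'/\Omega$ of odd degree, and $H^*(\Omega')=H^*(F')\otimes\Lambda(x,y_1,\dots,y_N)$. Compose the restriction $H^*(k')\to H^*(\Omega')$ with the homomorphism that sends every $y_i$ to $0$.
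\end{proof}

When we apply (ii), we keep the same letter for a class and for its image. We write an element of degree one as $u=u^\circ+\dot u\,x$, with $u^\circ\in H^1(F')$ and $\dot u\in\FF_2$. Then
\begin{equation}\label{eq:product}
uw=u^\circ w^\circ+(\dot u\,w^\circ+\dot w\,u^\circ)\,x.
\end{equation}

\begin{lemma}\label{lem:slot}
There are a field $F$ and classes $\beta,\gamma,\delta,\varepsilon\in H^1(F)$ such that $\beta\gamma=\delta\varepsilon$, and such that $\beta\gamma$, $\beta\delta$, $\gamma\delta$ are linearly independent in $H^2(F)$.
\end{lemma}

\begin{proof}
Let $F_0=k_0(\beta,\gamma,\delta)$ be a rational function field, and let $F$ be the function field of the quadric defined by $\langle\beta,\gamma,\beta\gamma,\delta\rangle$. Over $F$ the pure part of $\llangle\beta,\gamma\rrangle$ represents $\delta$. By the pure subform theorem \cite[Chapter~X]{lam}, $\llangle\beta,\gamma\rrangle\simeq\llangle\delta,\varepsilon\rrangle$ for some $\varepsilon\in F^\times$.

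Every nonzero element of $\Lambda^2\FF_2^3$ is decomposable. So a nontrivial linear combination of $\beta\gamma,\beta\delta,\gamma\delta$ is a symbol in $H^2(F_0)$, and it is nonzero by \eqref{eq:laurent}. Suppose that it vanishes over $F$. Then the corresponding anisotropic $2$-fold Pfister form is similar to $\langle\beta,\gamma,\beta\gamma,\delta\rangle$, by the Cassels--Pfister subform theorem \cite[Chapter~X]{lam}. This is impossible, because the latter form has nonsquare determinant $\delta$.
\end{proof}

\section{The Arason invariant of $q$}

Let $K=k(t_1,\dots,t_4)$ be a rational function field. Our form is the $16$-dimensional form
\begin{equation}\label{eq:q}
q=\sum_{n\in\{0,1\}^4}\Bigl\langle\ \prod_i t_i^{n_i}\prod_{i<j}c_{ij}^{n_in_j}\Bigr\rangle
\end{equation}
over $K$, where the sum is orthogonal.

\subsection{Change of basis}\label{sec:basis}
For $n\in V$, let $\phi(n)\in H^1(K)$ be the class of the corresponding entry of \eqref{eq:q}. Then $\phi(n+n')=\phi(n)+\phi(n')+\omega(n,n')$. So for every basis $v_1,\dots,v_4$ of $V$ we have
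\[
\phi\Bigl(\sum_i n_iv_i\Bigr)=\sum_i n_i\phi(v_i)+\sum_{i<j}n_in_j\,\omega(v_i,v_j).
\]
This says that \eqref{eq:q} remains valid when $t_i$ is replaced by $\phi(v_i)$ and $c_{ij}$ by $\omega(v_i,v_j)$. We call these classes the \emph{coordinates} attached to the basis, and we denote them again by $t_i$ and $c_{ij}$.

\begin{proposition}\label{prop:arason}
The form $q$ lies in $I^3(K)$. In the coordinates attached to any basis of $V$,
\begin{equation}\label{eq:arason}
e_3(q)=\sum_{i<j}t_it_j\,c_{lm}+\sum_i t_i\,(c_{jl}c_{jm}+c_{jl}c_{lm}+c_{jm}c_{lm})+\rho
\end{equation}
for some $\rho\in H^3(k)$, where $\{i,j,l,m\}=\{1,2,3,4\}$ in each term.
\end{proposition}

\begin{proof}
Since $\langle a\rangle=1+\llangle a\rrangle$ in $W(K)$, we have
\[
q=\sum_{n\in\{0,1\}^4}\ \prod_i\bigl(1+n_i\llangle t_i\rrangle\bigr)\prod_{i<j}\bigl(1+n_in_j\llangle c_{ij}\rrangle\bigr).
\]
Expand the products. The terms are Pfister forms $\prod_{i\in I}\llangle t_i\rrangle\prod_{ij\in J}\llangle c_{ij}\rrangle$, indexed by a set $I$ of vertices and a set $J$ of edges of the complete graph on $\{1,2,3,4\}$. Such a term occurs $2^r$ times, where $r$ is the number of vertices that neither belong to $I$ nor lie on an edge in $J$. So only the terms with $r=0$ survive.

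The surviving terms with $|I|+|J|\le2$ are given by the three perfect matchings. Their sum $\llangle c_{12},c_{34}\rrangle+\llangle c_{13},c_{24}\rrangle+\llangle c_{14},c_{23}\rrangle$ lies in $I^3(k)$, because $\pfaff(\omega)=0$. Hence $q\in I^3(K)$. This sum, together with the terms with $I=\emptyset$ and $|J|=3$, contributes a class $\rho\in H^3(k)$ to $e_3(q)$.

The terms with $|I|+|J|\ge4$ contribute nothing, and no term with $|I|=3$ and $J=\emptyset$ survives. If $I=\{i,j\}$ and $|J|=1$, then $J=\{lm\}$, which gives the first sum in \eqref{eq:arason}. Finally, let $I=\{i\}$ and $|J|=2$. Either $J$ consists of two sides of the triangle $\{j,l,m\}$, or it is a perfect matching. The first case gives the second sum in \eqref{eq:arason}, and the second case gives $t_i\pfaff(\omega)=0$.
\end{proof}

\begin{proposition}\label{prop:five}
The form $q$ is Witt equivalent to a sum of five general $3$-fold Pfister forms.
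\end{proposition}

\begin{proof}
For $y=(y_1,y_2)\in\{0,1\}^2$, define elements of $K^\times$ by
\[
a_y=t_1c_{13}^{y_1}c_{14}^{y_2},\qquad b_y=t_2c_{23}^{y_1}c_{24}^{y_2},\qquad s_y=t_3^{y_1}t_4^{y_2}c_{34}^{y_1y_2},\qquad z_y=c_{13}^{y_1}.
\]
Grouping the entries of \eqref{eq:q} according to $y=(n_3,n_4)$ gives, in $W(K)$,
\[
q=\sum_y\langle s_y\rangle\langle1,a_y,b_y,a_yb_yc_{12}\rangle
=\sum_y\langle s_y\rangle\llangle a_y,b_y\rrangle+\llangle c_{12}\rrangle\sum_y\langle s_ya_yb_y\rangle.
\]
The form $\sum_y\langle s_ya_yb_y\rangle$ has determinant $c_{34}$, and its entry at $y=0$ is $t_1t_2$. Replacing that entry by $t_1t_2c_{34}$ produces a $4$-dimensional form $\theta$ of determinant $1$, which is a general $2$-fold Pfister form. Since $s_0=z_0=1$, we get
\[
q=\sum_{y\ne0}\langle s_y,z_y\rangle\llangle a_y,b_y\rrangle+\llangle c_{12}\rrangle\,\theta+\psi,
\qquad
\psi=\sum_y\langle z_y\rangle\llangle a_y,b_y\rrangle+\langle t_1t_2\rangle\llangle c_{12},c_{34}\rrangle.
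\]
The four summands preceding $\psi$ are general $3$-fold Pfister forms, so $\psi\in I^3(K)$. Both $\sum_y\langle z_y\rangle$ and $\sum_y\langle z_ya_y\rangle$ are zero in $W(K)$, which leaves
\[
\psi=\langle t_2\rangle\llangle c_{13}c_{23},c_{24}\rrangle+\langle t_1t_2\rangle\bigl(\llangle c_{23},c_{14}c_{24}\rrangle+\llangle c_{12},c_{34}\rrangle\bigr).
\]
The two Pfister forms in parentheses both have an entry $1$, and these entries cancel. So $\psi$ is represented by a form of dimension $10$, and Pfister's theorem provides the fifth summand.
\end{proof}

\section{Sums of four symbols}

Let $L$ be an odd degree extension of $k((t_1))\cdots((t_4))$, with residue field $k'$. By \eqref{eq:laurent},
\[
H^*(L)=H^*(k')\otimes\Lambda(t_1,\dots,t_4).
\]
The map $\phi$ induces a linear isomorphism $V\simeq H^1(L)/H^1(k')$. The coordinates $t_i$ attached to any other basis of $V$ are obtained by an invertible linear substitution followed by adding elements of $H^1(k')$. So they give a decomposition of $H^*(L)$ of the same kind, and we may compare coefficients of monomials in them.

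Until Theorem~\ref{thm:main}, we assume for a contradiction that
\[
e_3(q)_L=\sigma_1+\sigma_2+\sigma_3+\sigma_4
\]
for symbols $\sigma_r\in H^3(L)$, some of which may be zero. Let $W_r\subset V$ be the image of the subspace spanned by the three factors of $\sigma_r$, taking $W_r=0$ if $\sigma_r=0$. By \ref{sec:symbols}, we may choose the factors so that the first $\dim W_r$ of them lift any prescribed basis of $W_r$, and the others lie in $H^1(k')$.

\begin{lemma}\label{lem:shapes}
After renumbering the $\sigma_r$, there is a basis $v_1,\dots,v_4$ of $V$ in which one of the following holds.
\begin{enumerate}[\rm (A)]
\item For $r\le3$, the space $W_r$ is spanned by the $v_i$ with $i\ne r$. The space $W_4$ is spanned by $v_1+v_3$, $v_2+v_3$ and $v_4$.
\item The spaces $W_1,W_2,W_3$ are spanned by $v_1,v_2$ together with $v_3$, $v_4$ and $v_3+v_4$, respectively. The space $W_4$ is spanned by $v_3$ and $v_4$.
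\end{enumerate}
\end{lemma}

\begin{proof}
Use the standard coordinates to write $H^3(L)=\bigoplus_j\Lambda^jV\otimes H^{3-j}(k')$. The component of $\sigma_r$ in $\Lambda^3V$ is zero unless $W_r$ is a hyperplane. In that case it corresponds, under $\Lambda^3V\simeq V^*$, to the linear form $\lambda_r$ with kernel $W_r$. The component of $\sigma_r$ in $\Lambda^2V\otimes H^1(k')$ lies in $\Lambda^2W_r\otimes H^1(k')$.

By \eqref{eq:arason}, the component of $e_3(q)$ in $\Lambda^3V$ is zero. Its next component is $\sum t_it_j\otimes c_{lm}$. By Lemma~\ref{lem:special}(i), this does not lie in $U\otimes H^1(k')$ for any proper subspace $U\subset\Lambda^2V$. Therefore
\begin{equation}\label{eq:top}
\sum_{\dim W_r=3}\lambda_r=0\qquad\text{and}\qquad\sum_{r=1}^4\Lambda^2W_r=\Lambda^2V.
\end{equation}
Let $W_1,\dots,W_h$ be the hyperplanes among the $W_r$. The first equation excludes $h=1$. If $h=0$, the second sum has dimension at most $4$. If $h=2$, then $W_1=W_2$ and the second sum has dimension at most $3+1+1$. As $\dim\Lambda^2V=6$, we conclude that $h$ is $3$ or $4$.

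If $h=3$, then $\lambda_1+\lambda_2+\lambda_3=0$, so $W_1,W_2,W_3$ are the three hyperplanes containing some $2$-dimensional subspace $P$. Their exterior squares map to zero in $\Lambda^2(V/P)$. Hence $W_4$ is a complement of $P$, and we are in case (B).

Let $h=4$. If two of the $\lambda_r$ are equal, then so are the other two. Any two hyperplanes contain a common $2$-dimensional subspace, so the second sum in \eqref{eq:top} then has dimension at most $5$. Thus the $\lambda_r$ are distinct. Since $\lambda_1+\lambda_2+\lambda_3=\lambda_4\ne0$, the forms $\lambda_1,\lambda_2,\lambda_3$ are independent. Completing them to a basis of $V^*$ and taking the dual basis gives (A).
\end{proof}

In the next two lemmas, $t_i$ and $c_{ij}$ are the coordinates attached to the basis provided by Lemma~\ref{lem:shapes}.

\begin{lemma}\label{lem:A}
Case {\rm (A)} does not occur.
\end{lemma}

\begin{proof}
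Throughout the proof, $\{i,j,l\}=\{1,2,3\}$. We can write $\sigma_r=(t_4+u_r)\tau_r$ with $u_r\in H^1(k')$. Here $\tau_i$ is a product of lifts of $v_j$ and $v_l$, and $\tau_4$ is a product of lifts of $v_1+v_3$ and $v_2+v_3$. Multiplying out gives, modulo $H^2(k')$,
\begin{align*}
\tau_i&\equiv t_jt_l+t_jz_{ij}+t_lz_{il},\\
\tau_4&\equiv t_1t_2+t_1t_3+t_2t_3+t_1z_{41}+t_2z_{42}+t_3z_{43},
\end{align*}
where the $z$'s lie in $H^1(k')$ and $z_{41}+z_{42}+z_{43}=0$. Comparing the coefficients of $t_jt_l$, $t_it_4$ and $t_i$ with those in \eqref{eq:arason} yields
\begin{align*}
u_i+u_4&=c_{i4},\\
z_{ji}+z_{li}+z_{4i}&=c_{jl},\\
u_jz_{ji}+u_lz_{li}+u_4z_{4i}&=c_{jl}c_{j4}+c_{jl}c_{l4}+c_{j4}c_{l4}.
\end{align*}
Put $u=u_4$ and $y_{ji}=z_{ji}+c_{jl}$. Substituting the first two equations into the third, and separately summing the second over $i$, we obtain
\begin{equation}\label{eq:A}
u\,c_{jl}+c_{j4}\,y_{ji}+c_{l4}\,y_{li}=c_{j4}c_{l4},
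\qquad
\sum_{j\ne i}y_{ji}=c_{12}+c_{13}+c_{23}.
\end{equation}
The last sum runs over all six ordered pairs.

Choose a field $F$ with linearly independent classes $\mu_1,\mu_2\in H^1(F)$, and put $\mu_3=\mu_1+\mu_2$. Apply Lemma~\ref{lem:special}(ii) with
\[
\bar c_{12}=\bar c_{13}=\bar c_{23}=x,\qquad\bar c_{i4}=\mu_i.
\]
This is allowed, since the Pfaffian is $x(\mu_1+\mu_2+\mu_3)=0$. By \eqref{eq:product}, the coefficients of $x$ in \eqref{eq:A} give
\[
u^\circ=\dot y_{ji}\,\mu_j+\dot y_{li}\,\mu_l\quad(i=1,2,3),
\qquad
\sum_{j\ne i}\dot y_{ji}=1.
\]
Any two of the $\mu_i$ are independent in $H^1(F')$, so $u^\circ$ determines all the $\dot y_{ji}$. If $u^\circ=0$, they are all zero. Otherwise $u^\circ$ is one of the $\mu_i$, say $\mu_1$. Then $\dot y_{21}=\dot y_{31}=\dot y_{12}=\dot y_{13}=1$ and $\dot y_{23}=\dot y_{32}=0$. In both cases the sum of the $\dot y_{ji}$ is $0$, a contradiction.
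\end{proof}

\begin{lemma}\label{lem:B}
Case {\rm (B)} does not occur.
\end{lemma}

\begin{proof}
We can write
\begin{align*}
\sigma_1&=(t_1+a_1)(t_2+b_1)(t_3+w_1),&\sigma_2&=(t_1+a_2)(t_2+b_2)(t_4+w_2),\\
\sigma_3&=(t_1+a)(t_2+b)(t_3+t_4+w_3),&\sigma_4&=(t_3+f_1)(t_4+f_2)\,d,
\end{align*}
where all the new letters denote elements of $H^1(k')$. The coefficients of the monomials $t_it_j$ in \eqref{eq:arason} give
\begin{gather*}
a_1=a+c_{14},\qquad a_2=a+c_{13},\qquad b_1=b+c_{24},\qquad b_2=b+c_{23},\\
w_1+w_2+w_3=c_{34},\qquad d=c_{12}.
\end{gather*}
The coefficients of $t_1,t_2,t_3,t_4$ in $\sum\sigma_r$ are, in this order,
\[
b_1w_1+b_2w_2+bw_3,\quad a_1w_1+a_2w_2+aw_3,\quad a_1b_1+ab+f_2d,\quad a_2b_2+ab+f_1d.
\]
Put $z_1=w_1+c_{34}$ and $z_2=w_2+c_{34}$. Comparing these four coefficients with \eqref{eq:arason}, we find
\begin{align}
b\,c_{34}+c_{24}\,z_1+c_{23}\,z_2&=c_{23}c_{24},\label{eq:B1}\\
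a\,c_{34}+c_{14}\,z_1+c_{13}\,z_2&=c_{13}c_{14},\label{eq:B2}\\
a\,c_{24}+b\,c_{14}&\in c_{12}\,H^1(k'),\label{eq:B3}\\
a\,c_{23}+b\,c_{13}&\in c_{12}\,H^1(k').\label{eq:B4}
\end{align}

Take $F$ and $\beta,\gamma,\delta,\varepsilon$ from Lemma~\ref{lem:slot}, and apply Lemma~\ref{lem:special}(ii) with
\[
\bar c_{12}=\delta,\quad\bar c_{34}=x+\varepsilon,\quad\bar c_{13}=\gamma,\quad\bar c_{24}=\beta,\quad\bar c_{14}=x+\delta,\quad\bar c_{23}=x.
\]
This is allowed, since the Pfaffian is $\delta x+\delta\varepsilon+\beta\gamma+\delta x=0$. The coefficients of $x$ in \eqref{eq:B3} and \eqref{eq:B4} show that
\[
b^\circ=\dot a\,\beta+h\,\delta,\qquad a^\circ=\dot b\,\gamma+g\,\delta
\]
for some $g,h\in\FF_2$. The coefficients of $x$ in \eqref{eq:B1} and \eqref{eq:B2} then give
\begin{align*}
z_2^\circ&=\beta+b^\circ+\dot b\,\varepsilon+\dot z_1\beta
=(1+\dot z_1+\dot a)\,\beta+h\,\delta+\dot b\,\varepsilon,\\
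z_1^\circ&=\gamma+a^\circ+\dot a\,\varepsilon+\dot z_1\delta+\dot z_2\gamma
=(1+\dot z_2+\dot b)\,\gamma+(g+\dot z_1)\,\delta+\dot a\,\varepsilon.
\end{align*}
The constant terms of \eqref{eq:B1} and \eqref{eq:B2} are
\[
b^\circ\varepsilon+\beta z_1^\circ=0,\qquad a^\circ\varepsilon+\delta z_1^\circ+\gamma z_2^\circ=\gamma\delta.
\]
Substitute the expressions above into these two equations. The multiples of $\beta\varepsilon$ and of $\gamma\varepsilon$ cancel. Using $\delta\varepsilon=\beta\gamma$, and writing $p=g+\dot z_1$ and $s=h+\dot z_2+\dot b$, we are left with
\[
(1+s)\,\beta\gamma+p\,\beta\delta=0,\qquad(1+p)\,\beta\gamma+s\,\gamma\delta=0.
\]
The classes $\beta\gamma,\beta\delta,\gamma\delta$ are still independent in $H^2(F')$, because $F'/F$ has odd degree. So the first equation forces $p=0$ and the second forces $p=1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
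Let $q\in I^3(K)$ be the $16$-dimensional form \eqref{eq:q}. Over every odd degree extension of $K$, including $K$ itself, the $3$-Pfister number of $q$ and the symbol length of $e_3(q)$ are both equal to $5$. In particular, $\Pf_3(16)\ge5$ over every base field of characteristic not~$2$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:five} and \ref{sec:symbols}, the symbol length is at most the $3$-Pfister number, which is at most $5$. By \ref{sec:laurent}, an odd degree extension of $K$ embeds over $K$ in an odd degree extension $L$ of $k((t_1))\cdots((t_4))$. By Lemmas~\ref{lem:shapes}, \ref{lem:A} and \ref{lem:B}, the class $e_3(q)_L$ is not a sum of four or fewer symbols. For the last assertion, take $k_0$ to be an algebraic closure of the given base field.
\end{proof}

\begin{corollary}
Let $K$ be as above.
\begin{enumerate}[\rm (i)]
\item There is a torsor over $K$ under the split group of type $E_8$ whose Rost invariant lies in $H^3(K,\ZZ/2\ZZ)$ and has symbol length $5$ over every odd degree extension of $K$.
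\item For every $d\ge3$, there is a form of dimension $2^{d+1}$ in $I^d$, over an extension of $K$, that is Witt equivalent to a sum of five, but not of four, general $d$-fold Pfister forms.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Since $q\in I^3(K)$, it comes from a class in $H^1(K,\Spin_{16})$, where $\Spin_{16}$ is split. The Rost invariant of this class is $e_3(q)$, viewed in $H^3(K,\QQ/\ZZ(2))$ via the natural injection of $H^3(K,\ZZ/2\ZZ)$ \cite[\S31.B]{kmrt}. The homomorphism $\Spin_{16}\to E_8$ onto the subgroup of type $D_8$ sends coroots to coroots, so it has Rost multiplier $1$. Hence the induced $E_8$-torsor has the same Rost invariant \cite[Part~2]{gms}, and Theorem~\ref{thm:main} applies.

(ii) Take $\llangle y_1,\dots,y_{d-3}\rrangle\otimes q$ over $K((y_1))\cdots((y_{d-3}))$. Five summands suffice by Proposition~\ref{prop:five}. The invariant $e_d\colon I^d\to H^d$ \cite{ovv} sends general $d$-fold Pfister forms to symbols, and sends our form to $y_1\cdots y_{d-3}\,e_3(q)$. The residue of a symbol at a discrete valuation is again a symbol, since its factors can be chosen so that at most one has odd value. So a decomposition into four summands would, after taking $d-3$ residues, express $e_3(q)$ as a sum of four symbols.
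\end{proof}

\end{document}
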